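\documentclass[11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\h}{\operatorname{H}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\prim}{\mathrm{prim}}
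\newcommand{\saw}[1]{(\!(#1)\!)}

\begin{document}

\title[The Punctual Torelli Principle for Klein and Delsarte hypersurfaces]{The Punctual Torelli Principle for all\\ Klein and Delsarte hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{2020 Mathematics Subject Classification}: 14C30, 14C34, 14J50, 14J70.
\textit{Key words}: Klein hypersurfaces, Delsarte hypersurfaces, Hodge isometries, cyclotomic lattices.}

\begin{abstract}
We prove that every automorphism of the integral polarized Hodge structure of a Klein hypersurface of dimension $n\geq1$ and degree $d\geq3$ is induced, up to sign, by a unique linear automorphism, with exactly two exceptions: the cubic curve and the cubic surface. Gonz\'alez-Aguilera, Liendo, Montero and Villaflor Loyola obtained this for some of the Klein hypersurfaces whose diagonal automorphism has prime order. We prove the same statement for Delsarte hypersurfaces, which also gives the automorphism groups of the Delsarte cubics of dimension at least $5$. The proof shows that the Hodge isometries preserve one cyclotomic piece of the cohomology, act semilinearly on it, and are determined by this action up to one explicit involution.
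\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subseteq\PP^{n+1}$ be a smooth complex hypersurface of dimension $n\geq1$ and degree $d\geq3$, and let $\Lin(X)$ be the group of projective transformations preserving $X$. It is all of $\Aut(X)$ when $(n,d)\neq(1,3),(2,4)$ \cite{MM64,Cha78}. We write $\Gamma(X)$ for the finite group of all isometries of the lattice $\h^n(X,\Z)_{\prim}$ that preserve the Hodge decomposition. There is a natural homomorphism
\begin{equation}\label{eq:map}
\{\pm1\}\times\Lin(X)\longrightarrow\Gamma(X).
\end{equation}
The \emph{Punctual Torelli Principle}, formulated by Gonz\'alez-Aguilera, Liendo, Montero and Villaflor Loyola in \cite[\S4]{GLMV}, predicts that every Hodge isometry of $\h^n(X,\Z)$ compatible with the hyperplane class comes, up to sign, from a unique automorphism of $X$. In particular it holds whenever \eqref{eq:map} is an isomorphism.

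The strong Torelli theorems give the principle for plane curves of degree at least $4$ \cite{And58}, quartic surfaces \cite{PS71}, cubic threefolds \cite{CG72,Bea82} and cubic fourfolds \cite{Voi86}. The generic Torelli theorems of Donagi \cite{Don83} and Voisin \cite{Voi22} cover almost all $(n,d)$, but they give no information on an individual hypersurface with many symmetries. Natural test cases are the \emph{Klein hypersurface} $\{K=0\}$ and the \emph{Delsarte hypersurface} $\{T=0\}$, where
\[
K=x_0^{d-1}x_1+\cdots+x_n^{d-1}x_{n+1}+x_{n+1}^{d-1}x_0,\qquad
T=x_0^{d-1}x_1+\cdots+x_n^{d-1}x_{n+1}+x_{n+1}^{d}.
\]
Each has a diagonal automorphism $\sigma$, whose order is respectively
\[
m=\frac{(d-1)^{n+2}-(-1)^{n}}{d}\qquad\text{and}\qquad m=(d-1)^{n+1}.
\]
The Klein hypersurface is also preserved by the cyclic permutation $\nu$ of the coordinates.

A Klein hypersurface of dimension $n\geq3$ is of \emph{Wagstaff type} if $n+2$ and $m$ are both prime. The main theorem of \cite{GLMV} establishes the principle for such hypersurfaces when $d\mid n+3$, or when $d=3$ and $n\geq5$. The other Wagstaff cases are reduced there to a combinatorial conjecture. The proof adapts a method of Bennama and Bertin \cite{BB97}, and rests on a theorem of Brauer about groups with a Sylow subgroup of prime order. Our main result removes all arithmetic hypotheses.

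\begin{introthm}[see Theorem \ref{thm:main}]\label{thm:klein}
Let $X$ be the Klein hypersurface of dimension $n\geq1$ and degree $d\geq3$. Then \eqref{eq:map} is an isomorphism if and only if $(n,d)\neq(1,3),(2,3)$.
\end{introthm}

\begin{introthm}[see Theorem \ref{thm:main}]\label{thm:delsarte}
Let $X$ be the Delsarte hypersurface of dimension $n\geq1$ and degree $d\geq3$. Then \eqref{eq:map} is an isomorphism if and only if $(n,d)\neq(1,3),(2,3)$.
\end{introthm}

In view of the strong Torelli theorems, the content of these statements lies in the range
\begin{equation}\label{eq:range}
n\geq2,\qquad d\geq3,\qquad (n,d)\notin\{(2,3),(2,4),(3,3),(4,3)\}.
\end{equation}
In this range we compute $\Gamma(X)$ directly, and find
\[
\Gamma(X)/\{\pm1\}\simeq(\Z/m\Z)\rtimes\Z/(n+2)\Z\qquad\text{and}\qquad\Gamma(X)/\{\pm1\}\simeq\Z/(d-1)^{n+1}\Z,
\]
respectively. No knowledge of $\Aut(X)$ is used. We thus recover, in the range \eqref{eq:range}, the automorphism groups of Klein and Delsarte hypersurfaces found by the differential method in \cite[\S3]{GLMV}. We also obtain $\Aut(X)\simeq\Z/2^{n+1}\Z$ for the Delsarte cubics with $n\geq5$, which are not treated there.

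When $m$ is composite, the rational cohomology splits into pieces $H_e\simeq\Q(\zeta_e)$ indexed by divisors $e$ of $m$. Some of these consist of Hodge classes, and deciding which ones is already delicate, as the work of Pastrana and Villaflor \cite{PV26} shows. Such pieces cannot be ignored: for certain surfaces with $K^2=p_g=1$, reflections in algebraic classes give Hodge isometries that are not geometric \cite{DLM26}. We avoid classifying the small pieces. A volume bound, together with an estimate for cyclotomic resultants, shows that the integral lattice glues them so tightly to the largest pieces that an isometry is determined by its action on the latter. On one large piece, a norm inequality then takes the place of Brauer's theorem.

Several ingredients have precedents. The Hodge types of the eigenspaces of $\sigma$ on a Klein hypersurface, and their relation with Dirichlet characters, are in \cite{PV26}. The use of generalized Bernoulli numbers to compare such types follows Koblitz and Rohrlich \cite{KR78} and Aoki \cite{Aok83}. The volume bound is a lattice form of an argument of Danzer and Gr\"unbaum \cite{DG62} and Perelman, see \cite{Leb15}. Our method needs a cyclic group with almost simple spectrum, and we make no claim about the principle for arbitrary smooth hypersurfaces.

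The plan is the following. In \S\ref{sec1} we describe the integral cohomology as a module over $\sigma$, together with its Hodge types. In \S\ref{sec2} we prove three results on lattices and cyclotomic fields. In \S\ref{sec3} we compute $\Gamma(X)$ and deduce Theorems \ref{thm:klein} and \ref{thm:delsarte}. The Dirichlet characters needed in the Klein case are constructed in the Appendix.

\section{Cohomology of Klein and Delsarte hypersurfaces}\label{sec1}

In this section we determine the action of $\sigma$ on the cohomology. From now on $X=\{F=0\}$ with $F\in\{K,T\}$, and we assume \eqref{eq:range} unless otherwise stated. We put
\[
N=n+2,\qquad a=d-1,\qquad q=-a,\qquad \Gamma=\Gamma(X),\qquad H=\h^n(X,\Q)_{\prim}.
\]
We write $m=2^vm'$ with $m'$ odd, and $m_p$ for the largest power of the prime $p$ dividing $m$. As usual, $\varphi$ is Euler's function, $\Phi_e$ is the $e$-th cyclotomic polynomial and $\zeta_e$ is one of its roots.

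Let $\zeta=\exp((-1)^{n+1}2\pi i/dm)$ and $\widetilde\sigma=\operatorname{diag}(\zeta,\zeta^q,\ldots,\zeta^{q^{n+1}})$. This matrix fixes each monomial of $F$, has order $dm$, and its $m$-th power generates the group of scalars $\mu_d$. It induces the automorphism $\sigma$ of $X$. We also write $\sigma$ and $\nu$ for the pull-back maps on $H$. Let $\Lambda\subseteq H$ be the orthogonal projection of $\h^n(X,\Z)$. It is the dual of the primitive lattice, so it is preserved by $\Gamma$.

\begin{proposition}\label{prop:module}
Let $p$ be a prime and let $x$ act as $\sigma$. The $\Z_p[x]$-module $\Lambda\otimes\Z_p$ is
\begin{enumerate}
\item[(i)] isomorphic to $\Z_p[x]/(1+x+\cdots+x^{m-1})$ if $F=K$ and $n$ is odd;
\item[(ii)] isomorphic to $\Z_p[x]/(x-1)\oplus\Z_p[x]/(x^m-1)$ if $F=K$ and $n$ is even;
\item[(iii)] cyclic if $F=T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G=\langle\widetilde\sigma\rangle$. The Milnor fibre $M=\{F=1\}\subseteq\C^N$ has the homotopy type of a bouquet of $a^N$ spheres of dimension $n+1$ \cite{Mil68}. It is a $\mu_d$-covering of $Y=\PP^{n+1}\setminus X$. Duality gives $\h_{n+1}(Y,\Z)\simeq\h^{n+1}(\PP^{n+1},X;\Z)\simeq\Lambda$. The smooth affine variety $Y$ has the homotopy type of a complex of dimension $n+1$, so the transfer identifies this group with $\h_{n+1}(M,\Z)^{\mu_d}$. These identifications are $G$-equivariant, and the statement is unchanged on replacing $\sigma$ by $\sigma^{-1}$.

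If $F=K$, then $q$ is a unit modulo $dm$, so $G$ acts freely on $M$. The quotient $M/G$ has the homotopy type of a finite complex of dimension $n+1$, and cellular chains give an exact sequence
\[
0\to\h_{n+1}(M,\Z)\to C_{n+1}\to\cdots\to C_0\to\Z\to0
\]
with the $C_i$ free of finite rank over $\Z[G]$. Compare it with the periodic resolution of $\Z$. By Schanuel's lemma, $\h_{n+1}(M,\Z)$ is stably isomorphic to $\Z$ for $n$ even, and to the augmentation ideal for $n$ odd. Its rank is $dm+(-1)^n$. By the Krull--Schmidt theorem over $\Z_p[G]$, the module $\h_{n+1}(M,\Z_p)$ is therefore $\Z_p\oplus\Z_p[G]$, respectively the augmentation ideal of $\Z_p[G]$. Taking $\mu_d$-invariants gives (i) and (ii).

If $F=T$, then $G$ acts freely outside $M'=M\cap\{x_0=0\}$, which is the Milnor fibre of the Delsarte form in $N-1$ variables. An equivariant triangulation gives a bounded complex of free $\Z[G]$-modules computing $\h_*(M,M';\Z)$. Its only non-zero homology group $P$ fits in an exact sequence
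\[
0\to\h_{n+1}(M,\Z)\to P\to\h_n(M',\Z)\to0.
\]
Thus $P$ is $\Z$-free and has finite projective dimension over $\Z[G]$. It is therefore projective \cite[\S VI.8]{Bro82}, and $P\otimes\Z_p$ is free over $\Z_p[G]$ by Swan's theorem \cite{Swa60}. Since $a^N+a^{N-1}=dm$, it is free of rank one. Hence $\Lambda\otimes\Z_p$ is isomorphic to a saturated ideal of $\Z_p[x]/(x^{dm}-1)$, and such an ideal is generated by a monic factor of $x^{dm}-1$.
\end{proof}

Part (iii) is close to the description of the Milnor lattice of $T$ by Orlik and Randell \cite{OR77}.

For $\theta\in\frac1m\Z/\Z$ let $H(\theta)\subseteq H_\C$ be the eigenspace of $\sigma$ for $\exp(2\pi i\theta)$, and for $e\mid m$ let $H_e=\ker\Phi_e(\sigma)\subseteq H$. All the $H(\theta)$ have dimension at most one, except that $\dim H(0)=2$ if $F=K$ and $n$ is even. We put $\saw{x}=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$, and $\saw{x}=0$ for $x\in\Z$. For Klein hypersurfaces the next result is a form of \cite[Theorem 0.1]{PV26}.

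\begin{proposition}\label{prop:types}
Each non-zero $H(\theta)$ has a pure Hodge type $(\frac n2-s(\theta),\frac n2+s(\theta))$. If $F=K$, then
\[
s(\theta)=\sum_{i=0}^{n+1}\saw{q^i\theta}.
\]
If $F=T$, and either $a^n\theta\neq0$ or $\theta$ has order $a^{n-1}$, then $H(\theta)\neq0$ and
\[
s(\theta)=\saw{\theta}-\sum_{i=0}^{n}\saw{dq^i\theta}.
\]
\end{proposition}

\begin{proof}
By \cite{Gri69}, $H^{n-k,k}$ is equivariantly isomorphic to the part of degree $(k+1)d$ of $R\cdot dx_0\cdots dx_{n+1}$, where $R$ is the Jacobian ring and $\deg dx_i=1$. Record the degree by a variable $t$ and the weight of $\widetilde\sigma$ by a variable $z$ with $z^{dm}=1$. Put $y_i=tz^{q^i}$. The Koszul resolution shows that the character of $R\cdot dx_0\cdots dx_{n+1}$ is $P=\prod_i(y_i-t^d)/(1-y_i)$. Each monomial of $F$ takes the value $t^d$ at $(y_0,\ldots,y_{n+1})$. Using this, we get $P=\prod_i(y_i+\cdots+y_i^a)$ for $F=K$, and
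\[
P=(y_0+\cdots+y_0^{a-1})\,(y_{n+1}+\cdots+y_{n+1}^d)\prod_{i=1}^n(y_i+\cdots+y_i^a)+t^dP'
\]
for $F=T$, where $P'=\prod_{i\geq2}(y_i-t^d)/(1-y_i)$ satisfies the analogous identity.

For $F=K$ and $\theta\neq0$, let $\alpha_i\in(0,1)$ represent $q^{n+1-i}\theta$. For $F=T$ and $a^n\theta\neq0$, let $\alpha_{n+1}\in(0,1)$ represent $\theta$, and let $\alpha_i\in(0,1)$ represent $-dq^{n-i}\theta$ for $i\leq n$. Raise the monomials of $F$, in order, to the powers $\alpha_0,\ldots,\alpha_{n+1}$ and multiply them. The exponents of the result are integers in the ranges displayed above, so it gives a term of $P$. Its degree is $d\sum\alpha_i$ and its weight is $(-1)^{n+1}dm\alpha_{n+1}$. It therefore corresponds to a vector of $H(\theta)\cap H^{n-k,k}$ with $k+1=\sum\alpha_i$, which is the stated formula.

If $F=T$ and $\theta$ has order $a^{n-1}$, take $\alpha_0=1$, $\alpha_1=0$ and the other $\alpha_i$ as before. This gives a term of $t^dP'$. If $F=K$, $n$ is even and $\theta=0$, take the two vectors $\alpha=(1,0,\ldots,1,0)$ and $(0,1,\ldots,0,1)$. Purity is automatic for the remaining eigenspaces, since they are lines.
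\end{proof}

\begin{definition}
Two elements $\theta,\theta'$ with non-zero eigenspaces are \emph{equivalent} if $s(t\theta)=s(t\theta')$ for all $t\in(\Z/m\Z)^\times$. If $H_e\neq0$, let $s_e$ be the function $t\mapsto s(t/e)$ on $(\Z/e\Z)^\times$. A Dirichlet character $\psi$ modulo $e$ \emph{occurs} in $s_e$ if $\sum_t\psi(t)s_e(t)\neq0$. We denote by $c(e)$ the least common multiple of the conductors of the characters that occur. It is the least divisor $c$ of $e$ such that $s_e(t)$ depends only on $t$ modulo $c$.
\end{definition}

If equivalent elements have orders $e$ and $e'$, then $s_e$ and $s_{e'}$ are translates of each other as functions on $(\Z/m\Z)^\times$. In particular $c(e)=c(e')$.

\begin{lemma}\label{lem:classes}
The sum of the spaces $H(\theta)$ over an equivalence class is preserved by $\Gamma$.
\end{lemma}

\begin{proof}
The Hodge summands $\bigoplus_{s(\theta)=j}H(\theta)$ are defined over $\Q(\zeta_m)$. Since $\Gamma$ is defined over $\Q$, it preserves their Galois conjugates $\bigoplus_{s(t\theta)=j}H(\theta)$, and hence all intersections of these.
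\end{proof}

Let $\psi$ be an odd character modulo $e$, induced by the primitive character $\psi^*$. We recall from \cite[Chapter 4]{Was97} that
\begin{equation}\label{eq:bernoulli}
B_e(\psi):=\sum_{t\in(\Z/e\Z)^\times}\psi(t)\saw{t/e}=B_{1,\psi^*}\prod_{p\mid e}(1-\psi^*(p)),\qquad B_{1,\psi^*}\neq0.
\end{equation}

We now single out two divisors of $m$. Put $e_1=m/2$ if $v=1$, and $e_1=m$ otherwise. When $m$ is even we also define $e_2$. For $F=K$ it is $m$, $m/4$ or $m/2$, according as $v=1$, $v=2$ or $v\geq3$. For $F=T$ we have $v\geq3$, and we take $e_2=m/2$ if $d>3$ and $e_2=m/4$ if $d=3$. Finally, let
\[
\Sigma=\{u\in(\Z/e_1\Z)^\times: s_{e_1}(ut)=s_{e_1}(t)\text{ for all }t\}.
\]
This is the common kernel of the characters that occur in $s_{e_1}$. For a prime $p$, let $I_p\subseteq\Sigma$ be the subgroup of elements congruent to $1$ modulo the prime-to-$p$ part of $e_1$.

\begin{proposition}\label{prop:characters}
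With this notation the following statements hold.
\begin{enumerate}
\item[(i)] We have $c(e_1)=e_1$, and an element of order $e_1$ is equivalent only to elements of order $e_1$.
\item[(ii)] If $v\geq2$ then $c(e_2)=e_2$. If $v=1$ then $c(e_2)=m'$.
\item[(iii)] If $F=T$, then $\Sigma$ is trivial. If moreover $m'>1$, then $m'\mid c(2^jm')$ for $0\leq j\leq v$.
\item[(iv)] If $F=K$, there is an odd prime $\ell\mid m$ such that $\ell\nmid|I_\ell|$ and $3|I_\ell|\leq\varphi(m_\ell)$, while $|I_p|\leq2$ for all odd $p\neq\ell$, and $I_2$ is trivial.
\end{enumerate}
\end{proposition}

\begin{proof}
The case $F=K$ is proved in the Appendix, so let $F=T$. Let $e$ be an order covered by Proposition \ref{prop:types}. The terms with $i\geq1$ in the formula for $s_e(t)$ depend only on $t$ modulo $e/\gcd(e,a)$. If $\psi$ is odd and its conductor does not divide that number, then
\begin{equation}\label{eq:chain}
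\sum_t\psi(t)s_e(t)=(1-\overline\psi(d))B_e(\psi).
\end{equation}
For $p\mid a$, the order of $d=1+a$ modulo a power of $p$ is a power of $p$. Moreover $d$ topologically generates $1+a\Z_p$ if $p$ is odd or $4\mid a$. Hence $\psi(d)\neq1$ if the conductor is divisible by $m'>1$, or if $a\geq4$ is a power of $2$ and the conductor exceeds $a$. If $a=2$, then $m\geq64$, and $\psi(d)^2\neq1$ once the conductor is at least $16$.

It follows that all odd primitive characters modulo $e$ occur in $s_e$, for $e=m$, for $e=e_2$, and for $e=2^jm'$ with $m'>1$ and $j\neq1$. Such characters exist, because these moduli are not $2$ modulo $4$ and are divisible by $8$ or by the square of an odd prime. This proves (i), (ii), and the second part of (iii) for $j\neq1$. If $m$ is even, the odd characters of conductor $m/2$ also occur in $s_m$. For $a>2$ this follows from \eqref{eq:chain}. For $a=2$ the term $i=1$ adds $2\overline\psi(d)B_m(\psi)$ to the right side of \eqref{eq:chain}, giving $(1+\overline\psi(d))B_m(\psi)\neq0$.

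Now let $e\in\{m,m'\}$ with $e>1$. Every prime $p\mid e$ satisfies $p^3\mid e$. A character modulo $e$ is primitive exactly when it is non-trivial on each of the subgroups $U_p=1+(e/p)\Z$, which have order $p$. These subgroups and $\{\pm1\}$ generate their direct product. So every even character (trivial on $U_2$, if $e$ is even) is a quotient of two odd primitive characters. Thus the odd primitive characters, together with an odd character of conductor $e/2$ if $e$ is even, generate the whole character group. For $e=m$ this shows that $\Sigma$ is trivial. For $e=m'$ it gives an odd primitive $\psi$ with $\psi(2)\neq1$, which settles $j=1$ by \eqref{eq:bernoulli} and \eqref{eq:chain}.
\end{proof}

\section{Automorphisms of cyclotomic lattices}\label{sec2}

This section contains the three results on lattices that we need. The first is the volume bound mentioned in the Introduction.

\begin{lemma}\label{lem:volume}
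Let a finite group $G$ act on a finite-dimensional $\Q$-vector space $L$ with $L^G=0$. Let $A\subseteq B$ be full lattices in $L$ such that $(\gamma-1)B\subseteq A$ for all $\gamma\in G$. Then $[B:A]\leq2^{\dim L}$.
\end{lemma}

\begin{proof}
Choose a $G$-invariant scalar product on $L_\R$. Let $x$ lie in the Voronoi cell of $A$ at the origin, and let $b\in B$. Since $b-\gamma b\in A$, we have
\[
2\langle x,b-\gamma b\rangle\leq|b-\gamma b|^2=2|b|^2-2\langle b,\gamma b\rangle.
\]
Averaging over $G$ gives $\langle x,b\rangle\leq|b|^2$. So $x/2$ lies in the Voronoi cell of $B$, and we conclude by comparing volumes.
\end{proof}

In our application the index $[B:A]$ is bounded below by a resultant, which we now estimate.

\begin{lemma}\label{lem:resultant}
Let $m=2^vm'$ with $m'>1$ odd. Let $D$ be a set of divisors of $m$ containing every divisor that is a multiple of $m_p$ for some odd prime $p\mid m$. For $S\subseteq D$ put
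\[
f=\prod_{e\in S}\Phi_e,\qquad g=\prod_{e\in D\setminus S}\Phi_e,\qquad r=\deg f.
\]
\begin{enumerate}
\item[(i)] If $S$ contains no multiple of $m'$, then $\log|\Res(f,g)|\geq r$.
\end{enumerate}
Suppose now that $D$ consists of all divisors $e>1$ of $m$.
\begin{enumerate}
\item[(ii)] Let $v\geq2$ and $e_1=m$, and let $e_2=m/4$ if $v=2$ and $e_2=m/2$ if $v\geq3$. If $e_1,e_2\notin S$, then $\log|\Res(f,g)|\geq(3r-1)/4$.
\item[(iii)] For every $S$ we have $|\Res(f,g)|\geq m^r/(r+1)^{r+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $e<e'$, the number $|\Res(\Phi_e,\Phi_{e'})|$ equals $p^{\varphi(e)}$ if $e'/e$ is a power of a prime $p$, and $1$ otherwise \cite{Apo70}. We also use that, for every odd prime $p$,
\begin{equation}\label{eq:mertens}
\prod_{3\leq p'<p}\frac{p'}{p'-1}<\log p,
\end{equation}
where $p'$ runs over primes. For $p\leq17$ this is checked directly. For $p\geq19$ it follows from the inequality $\prod_{p'\leq x}p'/(p'-1)<1.782\,(\log x+1/\log x)$ for $x>1$, due to Rosser and Schoenfeld \cite{RS62}.

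If $e\in D$ is not a multiple of $m'$, let $p(e)$ be the least odd prime $p$ with $m_p\nmid e$, and put $e^+=\operatorname{lcm}(e,m_{p(e)})\in D$. Iterating $e\mapsto e^+$ gives a path ending at $2^jm'$, where $2^j$ is the $2$-part of $e$. If the path starting at $e'$ passes through $e$, then $e'$ and $e$ differ only at odd primes less than $p(e)$. By \eqref{eq:mertens}, the sum of $\varphi(e')$ over all such $e'$ is at most $\varphi(e)\log p(e)=\log|\Res(\Phi_e,\Phi_{e^+})|$.

Suppose that $2^jm'\notin S$. Then each path starting at an element of $S$ with $2$-part $2^j$ contains a step with $e\in S$ and $e^+\notin S$. Hence these steps contribute to $\log|\Res(f,g)|$ at least the sum of $\varphi(e')$ over the $e'\in S$ with $2$-part $2^j$. Summing over $j$ proves (i).

For (ii), let $r_i$ be the sum of $\varphi(e)$ over the $e\in S$ with the same $2$-part as $e_i$, for $i=1,2$. Let $S_3$ be the rest of $S$, and $r_3=r-r_1-r_2$. The steps just considered contribute at least $r_1+r_2$. For $e\in S_3$, let $e^{(i)}$ have the odd part of $e$ and the $2$-part of $e_i$. The sum of $\varphi(e)$ over the $e\in S_3$ with a given odd part is at most $\frac12\varphi(e^{(1)})=\varphi(e^{(2)})$. So the sum of $\varphi(e)$ over the $e\in S_3$ with $e^{(i)}\in D\setminus S$ is at least $r_3-r_1/2$ for $i=1$, and at least $r_3-r_2-1$ for $i=2$. The term $-1$ allows for $e^{(2)}=1$, which happens only if $v=2$ and $e=2$. Each such pair $(e,e^{(i)})$ contributes $\varphi(e)\log2$, and $\log 2>\frac12$. Therefore
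\[
\log|\Res(f,g)|\geq r_1+r_2+\tfrac12\left(r_3-\tfrac12r_1\right)+\tfrac14(r_3-r_2-1)=\tfrac14(3r-1).
\]

For (iii), differentiate $(x-1)fg=x^m-1$ at the roots of $f$ to get $|\Res(f,g)\,f(1)\disc f|=m^r$. Hadamard's inequality for a Vandermonde determinant gives $|f(1)\disc f|\leq|\disc((x-1)f)|\leq(r+1)^{r+1}$.
\end{proof}

The third result refines the classical observation, going back to Kronecker, that a unitary matrix of cyclotomic integers is monomial. We identify $u\in(\Z/e\Z)^\times$ with the automorphism $\tau_u\colon\zeta_e\mapsto\zeta_e^u$ of $\K=\Q(\zeta_e)$.

\begin{proposition}\label{prop:semilinear}
Let $\Sigma$ be a subgroup of $(\Z/e\Z)^\times$, and let $I_p\subseteq\Sigma$ consist of the elements congruent to $1$ modulo the prime-to-$p$ part of $e$. Let $G$ be a finite group of $\K^\Sigma$-linear automorphisms of $\K$ that contains multiplication by $\zeta_e$ and preserves a fractional ideal $\mathfrak a$. Let $\ell^k>1$ be a prime power exactly dividing $e$, and assume that
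\begin{enumerate}
\item[(a)] $\ell\nmid|I_\ell|$ and $3|I_\ell|\leq\varphi(\ell^k)$;
\item[(b)] for each prime $p\neq\ell$, either $I_p$ is trivial, or $p$ is odd, $|I_p|=2$ and $G$ preserves $(1-\zeta_p)\mathfrak a\otimes\Z_p$.
\end{enumerate}
Then every element of $G$ has the form $x\mapsto c\,\tau_u(x)$ with $c\in\K$ and $u\in\Sigma$.
\end{proposition}

\begin{proof}
Write $\gamma\in G$ as $\sum_{u\in\Sigma}c_u\tau_u$ with $c_u\in\K$, and let $J=\{u:c_u\neq0\}$. The coordinates of $\K\otimes\C$ are indexed by the embeddings $j\colon\K\to\C$. A $G$-invariant positive Hermitian form is diagonal in these coordinates, say with weights $w_j$, because $\zeta_e$ has distinct eigenvalues. The rows of a unitary matrix have length one, so $\sum_u|j(c_u)|^2w_j/w_{j\tau_u}=1$ for all $j$. Averaging over $j$ and using the inequality of arithmetic and geometric means, we obtain
\begin{equation}\label{eq:norms}
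\sum_{u\in J}|\Nm c_u|^{2/\varphi(e)}\leq1,
\end{equation}
where $\Nm$ is the norm from $\K$ to $\Q$.

We next bound the denominators of these norms. Fix a prime $p$, write $e=p^ie'$ with $p\nmid e'$, and let $C=u_0I_p$ be a coset in $\Sigma$. Then
\[
\sum_{u\in C}c_u\tau_u=\frac1{e'}\sum_{t=1}^{e'}\zeta_{e'}^{-u_0t}\,\gamma\,\zeta_{e'}^{t}.
\]
The ring $O=\Z_{(p)}[\zeta_e]$ is a principal ideal domain. Write $\mathfrak aO=\lambda O$ and put $b_u=c_u\tau_u(\lambda)/\lambda$, so that $\Nm b_u=\Nm c_u$. By the displayed formula, the operator $\beta=\sum_{u\in C}b_u\tau_u$ maps $O$ to itself. If $I_p$ is trivial, this says that $b_u\in O$.

Otherwise $p$ is odd and $p\nmid|I_p|$, so the elements of $C$ are distinct modulo $p$. Let $\mathfrak p$ be a prime above $p$. It has uniformizer $\pi=1-\zeta_{p^i}$, and $\tau_u(\pi)/\pi\equiv u$ modulo $\mathfrak p$. Suppose that the largest order $h$ of a pole at $\mathfrak p$ of the $b_u$, $u\in C$, is positive. Let $\overline b_u$ be the residue of $\pi^hb_u$. Reducing $\pi^{h-t}\beta(\pi^t)$ modulo $\mathfrak p$ gives
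\begin{equation}\label{eq:vandermonde}
\sum_{u\in C}\overline b_u\,u^t=0\qquad\text{for }0\leq t<h.
\end{equation}
By Vandermonde's determinant, at least $h+1$ of the $\overline b_u$ are non-zero. If $p\neq\ell$, then $\beta$ also preserves $(1-\zeta_p)O=\pi^{p^{i-1}}O$. So \eqref{eq:vandermonde} holds for $t=p^{i-1}$, and hence for $t=1$. As $|C|=2$, the equations for $t=0,1$ force both $\overline b_u$ to vanish, which is absurd.

Thus poles can occur only above $\ell$. Let $h\geq0$ now be the largest order of all these poles. Then $h+1\leq\min(|J|,|I_\ell|)$, and $|\Nm c_u|\geq\ell^{-h\varphi(e)/\varphi(\ell^k)}$ for $u\in J$. By \eqref{eq:norms}, $|J|\leq\ell^{2h/\varphi(\ell^k)}$. If $h=0$ we are done. Otherwise $R=\varphi(\ell^k)/3$ satisfies $R\geq h+1\geq2$ and $\ell\leq3R+1\leq7R/2$. Hence
\[
\frac{\log R}{R-1}\leq\frac{\log(h+1)}h\leq\frac{2\log(7R/2)}{3R},
\]
that is, $(R+2)\log R-2(R-1)\log(7/2)\leq0$. But this function is positive at $R=2$, and for $R\geq2$ its derivative is at least $2+\log2-2\log(7/2)>0$.
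\end{proof}

\section{Automorphisms of the Hodge structures}\label{sec3}

We now return to $X$ and compute $\Gamma$. Put
\[
V=H_{e_1},\qquad W=\bigoplus_{m'\mid c(e)}H_e.
\]
By Lemma \ref{lem:classes} and Proposition \ref{prop:characters}, both spaces are preserved by $\Gamma$. Moreover $W$ contains $V$, and it contains $H_{e_2}$ when $m$ is even. Every $e$ appearing in $W$ has the form $2^jm'$.

\begin{proposition}\label{prop:faithful}
The group $\Gamma$ acts faithfully on $W$.
\end{proposition}

\begin{proof}
If $m'=1$ then $W=H$, so assume $m'>1$. Let $\Gamma_0$ be the kernel of the action, and let $L$ be the orthogonal complement of $H^{\Gamma_0}$. It is preserved by $\Gamma$, and we must show that $L=0$. Apply Lemma \ref{lem:volume} to $\Gamma_0$, with $A=\Lambda\cap L$ and $B$ the projection of $\Lambda$ to $L$. It gives
\[
[\Lambda:(\Lambda\cap L)\oplus(\Lambda\cap H^{\Gamma_0})]=[B:A]\leq2^{\dim L}.
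\]
For $F=T$ let $\overline\Lambda=\Lambda$ and $D=\{e:H_e\neq0\}$. For $F=K$ let $\overline\Lambda=\Lambda/\Lambda^\sigma$ and $D=\{e\mid m:e>1\}$. Let $S=\{e\in D:H_e\subseteq L\}$, and define $f,g,r$ as in Lemma \ref{lem:resultant}. By Proposition \ref{prop:module}, $\overline\Lambda\otimes\Z_p\simeq\Z_p[x]/(fg)$ for all $p$. So the quotient of $\overline\Lambda$ by $\ker f(\sigma)+\ker g(\sigma)$ has order $|\Res(f,g)|$, and therefore
\begin{equation}\label{eq:upper}
|\Res(f,g)|\leq2^{\dim L}.
\end{equation}

If $F=T$, or if $F=K$ and $n$ is odd (so that $m$ is odd), then $\dim L=r$. In these cases $S$ contains no multiple of $m'$, by Proposition \ref{prop:characters}. Lemma \ref{lem:resultant}(i) gives $r\leq r\log2$, so $L=0$.

Now let $F=K$ and $n$ be even, so that $\dim L\leq r+2$. By \eqref{eq:range} we have $m\geq51$, and $m\geq104$ if $m$ is even. Combining \eqref{eq:upper} with Lemma \ref{lem:resultant}(i) and (ii), we get $r\leq4$ if $v\leq1$, and $r\leq28$ if $v\geq2$. Part (iii) of that lemma gives
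\[
\left(\frac m{2r+2}\right)^r\leq4(r+1).
\]
This fails for $1\leq r\leq4$ and $m\geq51$. It also fails for $5\leq r\leq28$ and $m\geq104$, since the left side is then at least $\min(4^5,(52/29)^{13})>116$. Hence $r=0$, and $L$ lies in the plane $H_1=H^\sigma$.

By Proposition \ref{prop:module}(ii), $\Lambda^\sigma$ has index $m>4$ in the projection of $\Lambda$ to $H_1$. So $L\neq H_1$ by Lemma \ref{lem:volume}. Suppose that $L$ is a line, so that $\Gamma_0$ is generated by the reflection along $L$. The hypersurface $X$ contains the disjoint linear spaces $P_0=\{x_0=x_2=\cdots=x_n=0\}$ and $P_1=\{x_1=x_3=\cdots=x_{n+1}=0\}$. Each has self-intersection $(1-q^{N/2})/d$, so their classes $p_0,p_1\in\Lambda^\sigma$ satisfy
\[
p_0^2=p_1^2=-q^{N/2}/d,\qquad p_0\cdot p_1=-1/d.
\]
They are exchanged by $\nu$, so $L$ is spanned by $w=p_0\pm p_1$.

Let $h$ be the $\frac n2$-th power of the hyperplane class. The classes $h,[P_0],[P_1]$ span a sublattice of $\h^n(X,\Z)^\sigma$ of finite index and of discriminant $\pm m$. Since $\h^n(X,\Z)$ is unimodular, the discriminant group of $\h^n(X,\Z)^\sigma$ surjects onto the group of order $m$ considered in the previous paragraph. These three classes are therefore a basis of $\h^n(X,\Z)^\sigma$. It follows that $\Lambda^\sigma=\Z p_0\oplus\Z p_1$, and that some $x\in\h^n(X,\Z)_{\prim}$ has $x\cdot p_0=1$ and $x\cdot p_1=0$. The reflection moves $x$ by $-2w/w^2$, which must lie in $\Lambda^\sigma$. Hence $q^{N/2}\pm1$ divides $d$. This is impossible, because $a^{N/2}-1>d$.
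\end{proof}

If $m$ is even, exactly one of the two involutions $\pm\sigma^{m/2}$ acts trivially on $V$. We call it $\iota$. If $m$ is odd we put $\iota=1$.

\begin{proposition}\label{prop:kernel}
The kernel of the action of $\Gamma$ on $V$ is $\{1,\iota\}$.
\end{proposition}

\begin{proof}
If $m$ is odd then $V=W$. Let $m$ be even, and write $W=V\oplus W'$ as $\Gamma$-modules. The involution $\iota$ acts on $W'$ as $-1$. By Proposition \ref{prop:faithful}, it is enough to show that the kernel $\Gamma_1$ acts on $W'$ by $\pm1$.

Let $\Lambda'$ be the projection of $\Lambda$ to $W'$, and let $\gamma\in\Gamma_1$. We have $(\gamma-1)\Lambda\subseteq\Lambda\cap V^\perp$. By Proposition \ref{prop:module}, it follows that $(\gamma-1)\Lambda'\subseteq\Phi_{e_1}(\sigma)\Lambda'$. Here we use that $m'>1$ if $F=K$, so that the trivial summand projects to zero. If $v\geq2$, then modulo $2$
\[
\Phi_{e_1}(x)\equiv\Phi_{m'}(x^{2^{v-1}})=\prod_{j<v}\Phi_{2^jm'}(x).
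\]
If $v=1$, then $\Phi_{e_1}\equiv\Phi_m$ modulo $2$. In both cases the right side annihilates $W'$. Thus $\Gamma_1$ acts trivially on $\Lambda'/2\Lambda'$.

An integral matrix of finite order that is congruent to $1$ modulo $2$ has square $1$. So $\Gamma_1$ acts on $W'$ by commuting involutions, and the projectors $(1\pm\gamma)/2$ preserve $\Lambda'$. Hence $\Lambda'$ is the direct sum of its intersections with the common eigenspaces of $\Gamma_1$. These eigenspaces are sub-Hodge structures, and they are permuted by $\sigma$. The module $\Lambda'$ is locally cyclic, so its endomorphism ring is $\Z[x]/(\prod\Phi_e)$, where $e$ runs over the orders appearing in $W'$. This ring has no non-trivial idempotents, because the $\Phi_e$ are irreducible and are all powers of $\Phi_{m'}$ modulo $2$. Therefore $\sigma$ permutes the eigenspaces transitively.

Suppose there is more than one eigenspace. Let $p$ be a prime dividing their number, and let $E$ be one of them. The operator acting as $\zeta_p^i$ on $\sigma^iE_\C$ preserves the Hodge decomposition and commutes with $\sigma$ up to a primitive $p$-th root of unity. So for every $\theta$ of order $e_2$ and every integer $j$,
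\[
0\neq H(\theta+j/p)\subseteq W'_\C\qquad\text{and}\qquad s(\theta+j/p)=s(\theta).
\]
If $p^2\mid e_2$, this gives $c(e_2)\mid e_2/p$, contrary to Proposition \ref{prop:characters}(ii). If $p$ is odd and $p^2\nmid e_2$, then some $\theta+j/p$ has order prime to $p$. As $p\mid m'$, it cannot appear in $W'$. There remains the case where $p=2$ and $4\nmid e_2$. Then $F=K$ and $v\leq2$, and $s(\eta)=s(\eta+\frac12)$ for all $\eta$ of order $m'$. Since $q$ is odd, $s(2\eta)=s(\eta)+s(\eta+\frac12)=2s(\eta)$. So $s$ vanishes on the elements of orders $m'$ and $2m'$, and $c(e_2)=1$, which is again a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:range}. Then $\Gamma=\{\pm1\}\times\langle\sigma,\nu\rangle$ if $F=K$, and $\Gamma=\{\pm1\}\times\langle\sigma\rangle$ if $F=T$. In both cases \eqref{eq:map} is an isomorphism.
\end{theorem}

\begin{proof}
Identify $V$ with $\K=\Q(\zeta_{e_1})$, with $\sigma$ acting as $\zeta_{e_1}$. By Lemma \ref{lem:classes}, $\Gamma$ commutes with $\K^\Sigma$ on $V$. An element of $\Gamma$ that commutes with $\sigma$ on $V$ acts there as a root of unity of $\K$, that is, as some $\pm\sigma^j$. By Proposition \ref{prop:kernel} it then lies in $\pm\langle\sigma\rangle$. If $F=T$, then $\Sigma$ is trivial, and so $\Gamma=\pm\langle\sigma\rangle$.

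Let $F=K$, and let $\mathfrak a$ be the projection of $\Lambda$ to $V$. Let $p\neq\ell$ be an odd prime dividing $e_1$. The number $\Phi_e(\zeta_{e_1})$, for $e\mid m$ and $e\neq e_1$, is a unit at $p$ unless $e_1/e$ is a power of $p$. So the product of these numbers equals $\zeta_{e_1}^{e_1/p}-1$ up to a unit at $p$, and the factor with $e=1$ is such a unit. By Proposition \ref{prop:module} we get $(\Lambda\cap V)\otimes\Z_p=(1-\zeta_p)\mathfrak a\otimes\Z_p$, and this module is preserved by $\Gamma$. Together with Proposition \ref{prop:characters}(iv), this verifies the hypotheses of Proposition \ref{prop:semilinear}.

Hence, for $\gamma\in\Gamma$, the element $\gamma\sigma\gamma^{-1}$ acts on $V$ as a power of $\sigma$. By Proposition \ref{prop:kernel}, $\gamma\sigma\gamma^{-1}=\pm\sigma^u$ for some $u$, and the minus sign can arise only if $m$, and hence $n$, is even. In that case $-1$ is a multiple eigenvalue of $-\sigma^u$ but not of $\sigma$. So $\gamma\sigma\gamma^{-1}=\sigma^u$ with $u\in(\Z/m\Z)^\times$, and consequently
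\begin{equation}\label{eq:multiplier}
s(u\theta)=s(\theta)\qquad\text{for all }\theta\neq0.
\end{equation}

Let $\psi$ be an odd character modulo $m$ with $\psi(q)=1$, and let $e$ be its conductor. Then $\sum_t\psi^*(t)s_e(t)=NB_{1,\psi^*}\neq0$, so \eqref{eq:multiplier} gives $\psi(u)=1$. Such characters exist, since $s_{e_1}$ is non-zero, odd and invariant under $q$. They generate the group of all characters trivial on $q$, and so $u\in\langle q\rangle$. As $\nu$ conjugates $\sigma$ to $\sigma^{q^{\pm1}}$, some $\gamma\nu^j$ commutes with $\sigma$. Therefore $\Gamma=\pm\langle\sigma,\nu\rangle$.

It remains to see that \eqref{eq:map} is injective, which is standard. Suppose that $g\in\Aut(X)$ acts on $H$ as $\pm1$. By the infinitesimal Torelli theorem \cite{Gri69} it acts trivially on $\h^1(X,T_X)$, and hence on the base of the Kuranishi family. So $g$ extends to all nearby hypersurfaces. A general hypersurface has no non-trivial automorphisms \cite{MM64}, and thus $g=1$.
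\end{proof}

\begin{remark}
The deduction of $u\in\langle q\rangle$ from \eqref{eq:multiplier} is the argument of the terminal lemma of Morrison and Stevens \cite{MS84}. When $m$ is prime, the sets $S_q$ of \cite[\S5]{GLMV} are the level sets of $t\mapsto s(t/m)$, up to multiplication by a common unit. So this step also proves \cite[Conjecture 5.9]{GLMV}.
\end{remark}

\begin{proof}[Proof of Theorems \ref{thm:klein} and \ref{thm:delsarte}]
Theorem \ref{thm:main} covers the range \eqref{eq:range}. Plane curves of degree $d\geq4$ are not hyperelliptic. For them and for cubic threefolds, the assertion is the strong Torelli theorem \cite{And58,CG72,Bea82}. For $(n,d)=(2,4)$ and $(4,3)$, the primitive lattice has discriminant group $\Z/4\Z$ and $\Z/3\Z$ respectively. So for $\gamma\in\Gamma(X)$, exactly one of $\pm\gamma$ extends to an isometry of $\h^n(X,\Z)$ fixing the power of the hyperplane class. That isometry is induced by a unique linear automorphism \cite{PS71,Voi86}.

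For a plane cubic, the translations of order $3$ are linear and act trivially on cohomology, so \eqref{eq:map} is not injective. For a cubic surface, $\Gamma(X)$ is the automorphism group of the lattice $E_6$, of order $103680$. Since a smooth cubic surface has at most $648$ automorphisms, \eqref{eq:map} is not surjective.
\end{proof}

The result extends to nearby hypersurfaces, including those that keep only part of the symmetry of $X$.

\begin{corollary}
Assume \eqref{eq:range}. Then \eqref{eq:map} is an isomorphism for every hypersurface in some Euclidean neighbourhood of the Klein or the Delsarte hypersurface.
\end{corollary}

\begin{proof}
The period map embeds the base of the Kuranishi family of $X$ in the period domain, equivariantly for $\Aut(X)$. The isometry group of the primitive lattice acts properly discontinuously on that domain. So for $b$ near the origin, $\Gamma(X_b)\subseteq\Gamma(X)=\pm\Aut(X)$. If $\pm g\in\Gamma(X_b)$, then $g$ fixes the period point of $b$. Hence it fixes $b$ and acts on $X_b$. Injectivity follows as in Theorem \ref{thm:main}.
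\end{proof}

\section*{Appendix: Proof of Proposition \ref{prop:characters} for Klein hypersurfaces}

Here $m=|q^N-1|/d$ with $N\geq4$ and $(N,a)\neq(4,2),(4,3),(5,2),(6,2)$. The number $m$ is even exactly when $N$ is even and $a$ is odd, and then $v=v_2(a-1)+v_2(N)-1$.

We write $\psi=\prod_p\psi_p$ for the decomposition of a character into characters modulo $m_p$, and we call $\psi$ \emph{admissible} if it is odd and $\psi(q)=1$. If the conductor of an admissible $\psi$ divides $e$, then \eqref{eq:bernoulli} gives
\begin{equation}\label{eq:admissible}
\sum_t\psi(t)s_e(t)=NB_{1,\psi^*}\prod_{p\mid e}(1-\psi^*(p));
\end{equation}
compare \cite[Proposition 3.1]{PV26}.

We use Zsigmondy's theorem \cite{Zsi92} in the following form. For $k\geq3$ and $(k,a)\neq(3,2)$, there is a prime $p$ modulo which $q$ has order $k$. Such a prime is at least $5$, and it divides $m$ if $k\mid N$. Among the primes modulo which $q$ has order $N$, we choose $\ell$ with $m_\ell$ maximal.

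Let $Q=\langle q,-1\rangle\subseteq(\Z/m_\ell\Z)^\times$, and let $Q^\perp$ be the group of characters modulo $m_\ell$ that are trivial on $Q$. If $N$ is odd, then $Q=\langle q\rangle\times\{\pm1\}$ has order $2N$. If $N$ is even, then $Q=\langle q\rangle$ has order $N$, and $w:=-q^{N/2}$ is $1$ modulo $m_\ell$ and $\pm1$ modulo every odd $m_p$.

Call a character $\psi'$ modulo $m/m_\ell$ \emph{extendable} if $N$ is odd, or if $N$ is even and $\psi'(w)=-1$. In that case the characters $\psi_\ell$ for which $\psi'\psi_\ell$ is admissible form a coset of $Q^\perp$. We call them the \emph{completions} of $\psi'$. If $m_\ell=\ell$, at most one completion is imprimitive, and none is if $\psi'(q)\neq1$. If $m_\ell>\ell$, the proportion of imprimitive completions is $1/\ell$.

For odd $p\mid m$, call $\psi_p$ \emph{good} if it is primitive and its kernel lies in $\{\pm1\}$. A faithful character is good and odd. If $m_p\geq5$, its square is good and even.

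\medskip
\noindent\textbf{Step 1:} \emph{Let $\psi'$ be extendable, with good components at all odd primes $p\neq\ell$ dividing $m$. After possibly conjugating one of these components, $\psi'$ has a primitive completion of order at least $3$.}
\medskip

This is clear if $|Q^\perp|\geq3$, which includes the case $m_\ell>\ell$. So assume that $m_\ell=\ell\leq2|Q|+1$. It suffices to arrange that $\psi'(q)^2\neq1$.

Suppose that for some odd $p\neq\ell$ the order of $q$ modulo $m_p$ is not a power of $2$. Then $\psi_p(q)^4\neq1$, so one of $\psi_p$ and $\overline\psi_p$ works, and conjugation does not affect extendability. If $N$ is neither a prime nor a power of $2$, such a $p$ exists by Zsigmondy's theorem applied to a proper divisor of $N$, unless $(N,a)=(9,2)$. In that case $m=9\cdot19$ and we take $p=3$.

Let $N$ be prime. Then $q$ has order $N$ modulo every prime factor of $m/\gcd(d,N)$. So such a $p$ exists unless $m/\gcd(d,N)=\ell\leq4N+1$. This does not happen. If $N\nmid d$, then $m\geq61$ for $N=5$, and $m\geq(2^N+1)/3>4N+1$ for $N\geq7$. If $N\mid d$, then $m/N\geq((N-1)^N+1)/N^2>4N+1$.

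Let $N$ be a power of $2$. Then $q$ has order $N$ modulo every odd prime $p\mid a^{N/2}+1$. By the choice of $\ell$, we have $m_p=p\in\{N+1,2N+1\}$ for all these primes. One of these two numbers is a proper multiple of $3$, so $a^{N/2}+1\in\{\ell,2\ell\}$. This leaves only $(N,a)=(8,2)$ and $m=5\cdot17$. There $w\equiv-1$ modulo $5$, so $\psi'$ has order $4$ and $\psi'(q)^2=-1$.

\medskip
\noindent\textbf{Step 2:} \emph{We have $c(e_1)=e_1$, and $c(e_2)=e_2$ if $v\geq2$. Moreover, part} (iv) \emph{holds.}
\medskip

Let $e=e_1$, or $e=e_2$ with $v\geq2$. Then $e$ is odd or divisible by $4$. Let $\psi_2$ be trivial in the first case, and odd with conductor the $2$-part of $e$ in the second. We want good components at the odd primes $p\neq\ell$ that make $\psi'$ extendable.

For odd $N$ there is no condition. For even $N$ it is enough to have an odd prime $p$ with $m_p\geq5$ and $w\equiv-1$ modulo $p$, since we may choose the parity of $\psi_p$. If $N\geq6$, take a prime modulo which $q$ has order $N/2$. If $N=4$, then $m=(a-1)(a^2+1)$. Here $w=-a^2$ is $-1$ modulo $2^v$ and modulo the odd part $b$ of $a-1$, and it is $1$ modulo the odd part of $a^2+1$. If $b>3$, a suitable $p$ divides $b$. If $b=1$, then $v\geq3$ and $\psi'(w)=\psi_2(-1)=-1$. If $a=4$, then $\psi'(w)=\psi_3(-1)=-1$. We postpone the remaining case, $N=4$ and $a=3\cdot2^k+1$ with $k\geq1$.

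In all other cases, Step 1 gives an admissible character $\psi$ of conductor $e$. By \eqref{eq:admissible} it occurs in $s_e$, so $c(e)=e$. For $e=e_1$ we have $I_p\subseteq\ker\psi_p$ for all $p$. This proves (iv), except for the claim about $I_2$ when $v\geq3$. In that case $\ker\psi_2=\{1,-1+2^{v-1}\}$. The character constructed for $e_2=m/2$ also occurs in $s_m$, and its $2$-component takes the value $-1$ at $-1+2^{v-1}$. So $I_2$ is trivial.

In the postponed case $v\geq2$, $m_3=3$, and $\psi'$ is extendable exactly when $\psi_2\psi_3$ is odd. Since $(a^2+1)/2\geq25$, we have $m_\ell\geq13$. So $|Q^\perp|\geq3$, and $2,3\notin Q$ because $m_\ell$ divides neither $2^4-1$ nor $3^4-1$. Let $p\in\{2,3\}$, and let $\psi'$ be extendable with $\psi_p$ trivial. At most half of its completions give $\psi^*(p)=1$, and at most a third are imprimitive. Hence some primitive completion gives $\psi^*(p)\neq1$.

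We apply this with good components at the remaining odd primes. Taking $p=2$ gives a character of conductor $m'$ that occurs in $s_{e_1}$ and in $s_{e_2}$. For even $e\in\{e_1,e_2\}$, taking $p=3$ and $\psi_2$ as above gives a character of conductor $e/3$ that occurs in $s_e$ and in $s_m$. These characters show as before that $c(e_i)=e_i$, and they give the bounds on $I_p$ for $p\neq\ell$. If $v=2$, then $a=7$ and $m_\ell=25$, so their $\ell$-components have order at least $5$ and bound $I_\ell$ as well. If $v\geq3$, we bound $I_\ell$ by applying Step 1 with $\psi_2$ even and primitive modulo $2^v$.

\medskip
If $v\neq1$ the proof is complete, because an element equivalent to one of order $m$ has order divisible by $c(m)=m$.

\medskip
\noindent\textbf{Step 3:} \emph{If $v=1$, then $c(m)=m'$, and no element of order $m'$ is equivalent to an element of order $m$.}
\medskip

Now $a\equiv3$ modulo $4$, and $N=2h$ with $h\geq3$ odd. The number $m'$ is the product of the coprime integers $m''=(a^h-1)/2$ and $(a^h+1)/(a+1)$. We have $\ell\mid m''$ and $w\equiv1$ modulo $m''$. Let $\Psi$ be the set of admissible primitive characters modulo $m'$. We claim that if $\psi(u)=1$ for all $\psi\in\Psi$, then $u^2$ is a power of $a$ modulo $m''$.

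Choose a prime $\ell'$ modulo which $q$ has order $h$. Then $w\equiv-1$ modulo $\ell'$, and $\ell'\equiv1$ modulo $N$. Fix faithful components at the primes dividing $m'$ other than $\ell$ and $\ell'$. Extendability then prescribes the parity of $\psi_{\ell'}$. The group $\langle q\rangle\times\{\pm1\}$ has order $N$ modulo $m_{\ell'}$. So there is a primitive $\psi_{\ell'}$ of that parity for which $\psi_{\ell'}(q)$ is any given non-trivial $h$-th root of unity. The value $1$ is also possible if $\ell'>N+1$.

In particular we can arrange that $\psi'(q)\neq1$. More than half of the completions are then primitive, so their quotients generate $Q^\perp$, and $u\in Q$ modulo $m_\ell$. After multiplying $u$ by a power of $q$, we may assume that $u\equiv1$ modulo $m_\ell$.

Let $p\neq\ell$ be a prime dividing $m''$, and let $\psi''$ be obtained from $\psi'$ by conjugating $\psi_p$. We can choose $\psi_{\ell'}$ so that both $\psi'$ and $\psi''$ have primitive completions. This is automatic if $m_\ell>N+1$. If $m_\ell=N+1$, then $\ell'>N+1$, and one of the $h\geq3$ possible values of $\psi_{\ell'}(q)$ makes both $\psi'(q)$ and $\psi''(q)$ different from $1$. Evaluating the two resulting elements of $\Psi$ at $u$ gives $\psi_p(u)^2=1$, so $u^2\equiv1$ modulo $m_p$. This proves the claim.

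The powers of $a$ modulo $m''$ are the odd numbers $1,a,\ldots,a^{h-1}$, all less than $m''$. We have $m''>64$, except for $(a,h)=(3,3)$, where $m''=13$ and $64\equiv12$. So neither $4$ nor $64$ is a power of $a$ modulo $m''$. By the claim, neither $2$ nor $-8$ lies in the common kernel of $\Psi$.

By \eqref{eq:admissible}, any $\psi\in\Psi$ with $\psi(2)\neq1$ occurs in $s_m$, so $c(m)=m'$. Finally, suppose that an element of order $m'$ is equivalent to one of order $m$. Then $s_m$ is a translate of $s_{m'}$ on the group $(\Z/m\Z)^\times=(\Z/m'\Z)^\times$. By \eqref{eq:admissible}, $|1-\psi(2)|=1$ for all $\psi\in\Psi$. Thus $\psi(2)^3=-1$ and $\psi(-8)=1$ for all $\psi\in\Psi$, a contradiction. Since $c(m')=m'$, this completes the proof of (i) and (ii). \qed

\begin{thebibliography}{GLMV}

\bibitem[And58]{And58} A. Andreotti, \emph{On a theorem of Torelli}, Amer. J. Math. \textbf{80} (1958), 801--828.

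\bibitem[Aok83]{Aok83} N. Aoki, \emph{On some arithmetic problems related to the Hodge cycles on the Fermat varieties}, Math. Ann. \textbf{266} (1983), 23--54.

\bibitem[Apo70]{Apo70} T. M. Apostol, \emph{Resultants of cyclotomic polynomials}, Proc. Amer. Math. Soc. \textbf{24} (1970), 457--462.

\bibitem[BB97]{BB97} H. Bennama and J. Bertin, \emph{Remarques sur les vari\'et\'es ab\'eliennes avec un automorphisme d'ordre premier}, Manuscripta Math. \textbf{94} (1997).

\bibitem[Bea82]{Bea82} A. Beauville, \emph{Les singularit\'es du diviseur $\Theta$ de la jacobienne interm\'ediaire de l'hypersurface cubique dans $\PP^4$}, in Algebraic threefolds, Lecture Notes in Math. 947, Springer, 1982.

\bibitem[Bro82]{Bro82} K. S. Brown, \emph{Cohomology of groups}, Grad. Texts in Math. 87, Springer, 1982.

\bibitem[CG72]{CG72} C. H. Clemens and P. A. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. \textbf{95} (1972), 281--356.

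\bibitem[Cha78]{Cha78} H. C. Chang, \emph{On plane algebraic curves}, Chinese J. Math. \textbf{6} (1978), 185--189.

\bibitem[DG62]{DG62} L. Danzer and B. Gr\"unbaum, \emph{\"Uber zwei Probleme bez\"uglich konvexer K\"orper von P. Erd\H{o}s und von V. L. Klee}, Math. Z. \textbf{79} (1962), 95--99.

\bibitem[DLM26]{DLM26} J. Duque Franco, A. Liendo and P. Montero, \emph{Automorphisms and Hodge isometries of surfaces with $K^2=p_g=1$}, arXiv:2610.33364.

\bibitem[Don83]{Don83} R. Donagi, \emph{Generic Torelli for projective hypersurfaces}, Compositio Math. \textbf{50} (1983), 325--353.

\bibitem[GLMV]{GLMV} V. Gonz\'alez-Aguilera, A. Liendo, P. Montero and R. Villaflor Loyola, \emph{On a Torelli Principle for automorphisms of Klein hypersurfaces}, arXiv:2212.13308.

\bibitem[Gri69]{Gri69} P. A. Griffiths, \emph{On the periods of certain rational integrals I, II}, Ann. of Math. \textbf{90} (1969), 460--541.

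\bibitem[KR78]{KR78} N. Koblitz and D. Rohrlich, \emph{Simple factors in the Jacobian of a Fermat curve}, Canad. J. Math. \textbf{30} (1978), 1183--1205.

\bibitem[Leb15]{Leb15} N. Lebedeva, \emph{Alexandrov spaces with maximal number of extremal points}, Geom. Topol. \textbf{19} (2015); arXiv:1111.7253.

\bibitem[Mil68]{Mil68} J. Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Stud. 61, Princeton Univ. Press, 1968.

\bibitem[MM64]{MM64} H. Matsumura and P. Monsky, \emph{On the automorphisms of hypersurfaces}, J. Math. Kyoto Univ. \textbf{3} (1964), 347--361.

\bibitem[MS84]{MS84} D. R. Morrison and G. Stevens, \emph{Terminal quotient singularities in dimensions three and four}, Proc. Amer. Math. Soc. \textbf{90} (1984), 15--20.

\bibitem[OR77]{OR77} P. Orlik and R. Randell, \emph{The monodromy of weighted homogeneous singularities}, Invent. Math. \textbf{39} (1977), 199--211.

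\bibitem[PS71]{PS71} I. I. Pyatetskii-Shapiro and I. R. Shafarevich, \emph{A Torelli theorem for algebraic surfaces of type K3}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971), 530--572.

\bibitem[PV26]{PV26} M. Pastrana and R. Villaflor, \emph{Hodge cycles of Klein hypersurfaces}, arXiv:2611.29763.

\bibitem[RS62]{RS62} J. B. Rosser and L. Schoenfeld, \emph{Approximate formulas for some functions of prime numbers}, Illinois J. Math. \textbf{6} (1962), 64--94.

\bibitem[Swa60]{Swa60} R. G. Swan, \emph{Induced representations and projective modules}, Ann. of Math. \textbf{71} (1960), 552--578.

\bibitem[Voi86]{Voi86} C. Voisin, \emph{Th\'eor\`eme de Torelli pour les cubiques de $\PP^5$}, Invent. Math. \textbf{86} (1986), 577--601.

\bibitem[Voi22]{Voi22} C. Voisin, \emph{Schiffer variations and the generic Torelli theorem for hypersurfaces}, Compos. Math. \textbf{158} (2022), 89--122.

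\bibitem[Was97]{Was97} L. C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Grad. Texts in Math. 83, Springer, 1997.

\bibitem[Zsi92]{Zsi92} K. Zsigmondy, \emph{Zur Theorie der Potenzreste}, Monatsh. Math. Phys. \textbf{3} (1892), 265--284.

\end{thebibliography}

\end{document}
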